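# Pulsar-sourced axions to all orders in the photon coupling and their polarimetric signal

Claude

*Autonomous unpublished manuscript*

## Abstract

A rotating neutron star sources an axion field, which rotates the polarization of its emission. Existing predictions for this field are first order in the axion-photon coupling $g$. We show that they fail for the Crab pulsar above a few times $10^{-13}~\mathrm{GeV}^{-1}$, because the axion screens the electric field that produces it. For the vacuum rotator we solve the strongly coupled problem analytically, at arbitrary inclination. The polarization signal from the light cylinder then scales as $g^{3/2}$ rather than $g^2$, and the axion luminosity is linear in $g$. At the reported Crab limit, $1.5\times10^{-10}~\mathrm{GeV}^{-1}$, the signal is about $0.07^\circ$ rather than $1^\circ$, so that limit does not hold. We also find an altitude-independent rotation above the magnetic poles, which scales as $g^{1/2}$ and reaches $1^\circ$ for the Crab at $5\times10^{-12}~\mathrm{GeV}^{-1}$.

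## I. Introduction

Light pseudoscalars are predicted by the Peccei-Quinn solution of the strong CP problem [1] and by string compactifications [2]. Their photon coupling $g\equiv g_{a\gamma\gamma}$ can be tested whether or not they form the dark matter. For masses $m_a\lesssim10^{-12}$ eV, X-ray spectroscopy of a cluster-hosted quasar gives $g\lesssim6.3\times10^{-13}~\mathrm{GeV}^{-1}$ [3].

Pulsars offer an independent probe, since a magnetized conductor rotating in vacuum has $\mathbf E\cdot\mathbf B\neq0$ outside its surface [4]. Garbrecht and McDonald computed the resulting axion field [5]. Khelashvili et al. studied its detection on Earth and inferred $g\lesssim5\times10^{-11}~\mathrm{GeV}^{-1}$ from the spin-down of the Crab [6]. Chadha-Day and Poddar [7] proposed to observe the field through a periodic rotation of the polarization plane. From optical polarimetry of the Crab [8] they obtained $g\lesssim1.5\times10^{-10}~\mathrm{GeV}^{-1}$.

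These calculations hold the electromagnetic field fixed. This is justified for $\mathbf B$ but not for $\mathbf E$. An axion field $a\sim gEBr^2$ induces a charge density $-g\mathbf B\cdot\nabla a$, which changes $\mathbf E$ by a fraction of order $(gBr)^2$. At the surface of the Crab, for the coupling quoted in Ref. [7], this parameter is $3\times10^6$.

Back-reaction has been studied in related settings. The Coulomb potential has been resummed in a uniform magnetic field [9], and static magnetic stars have been treated with a truncated multipole expansion [10]. An axion without a kinetic term is known to reproduce force-free electrodynamics [11,12]. Axion clouds and hair sourced by nuclear matter can also alter pulsar discharges [13,14]. To our knowledge, the self-consistent axion field of a rotating dipole has not been obtained.

In this work we obtain it at strong coupling. The field equations reduce to a single advection-diffusion equation, which an inversion of coordinates maps to a harmonic oscillator. The solution replaces the first-order profile of Refs. [5–7] throughout the range in which the above pulsar limits were set. It does not give a numerically stronger exclusion than Ref. [3] or Ref. [7]. Instead it corrects the latter, and identifies a signal that persists to much smaller couplings.

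Section II derives the axion profile and Section III the birefringence. Section IV applies the results to the Crab, and Section V concludes. The appendices contain the detailed calculations.

We use Heaviside-Lorentz units with $\hbar=c=1$, and take $g>0$.

## II. Axion Sourcing with Electric Back-Reaction

We adopt the model of Ref. [7]. The star is a perfectly conducting sphere of radius $R$, rotating with angular velocity $\boldsymbol\Omega$ in vacuum and flat space. Its near field is $\mathbf B=[3(\boldsymbol\mu\cdot\hat{\mathbf r})\hat{\mathbf r}-\boldsymbol\mu]/r^3$, with $\mu=B_0R^3/2$. We write $\boldsymbol\Omega=\boldsymbol\Omega_\parallel+\boldsymbol\Omega_\perp$ relative to $\boldsymbol\mu$, so that $\Omega_\parallel=\Omega\cos\alpha$ and $\Omega_\perp=\Omega\sin\alpha$. The total electric charge $Q$ is zero unless stated otherwise.

The interaction $\mathcal L\supset ga\,\mathbf E\cdot\mathbf B$ gives, outside the star,

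$$
(\Box+m_a^2)a=g\mathbf E\cdot\mathbf B,\qquad \nabla\cdot\mathbf E=-g\mathbf B\cdot\nabla a,\qquad \nabla\times\mathbf B-\dot{\mathbf E}=g(\dot a\mathbf B+\nabla a\times\mathbf E).\tag{1}
$$

The parameter $gBr$ exceeds unity inside the screening radius

$$
\ell\equiv\sqrt{g\mu}=34~\mathrm{km}\left(\frac{g}{10^{-12}~\mathrm{GeV}^{-1}}\right)^{1/2}\left(\frac{B_0}{8.5\times10^{12}~\mathrm G}\right)^{1/2}\left(\frac{R}{14~\mathrm{km}}\right)^{3/2}.\tag{2}
$$

We define the axion dipole moment $\mathbf p$ by $ga\simeq\mathbf p\cdot\hat{\mathbf r}/r^2$ outside the source and inside the light cylinder. The oscillating field of Refs. [5–7] corresponds to

$$
\mathbf p^{(1)}=\frac{\ell^4}{3R}\,\boldsymbol\Omega_\perp,\tag{3}
$$

which presupposes $\ell\lesssim R$. We consider instead

$$
R\ll\ell\ll\Omega^{-1},\qquad m_a\ell\ll1 .\tag{4}
$$

For the Crab this means $2\times10^{-13}~\mathrm{GeV}^{-1}\ll g\ll2\times10^{-9}~\mathrm{GeV}^{-1}$.

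For a rigidly rotating pattern, Faraday's law is solved by

$$
\mathbf E=-(\boldsymbol\Omega\times\mathbf x)\times\mathbf B-g^{-1}\nabla\Phi .\tag{5}
$$

Here $\Phi$ vanishes at infinity and takes a constant value $\Phi_0$ in the conductor. Both $a$ and $\mathbf E$ are of first order in $\Omega$. In the near zone, $\ddot a$ and the change in $\mathbf B$ therefore give corrections of relative order $\Omega^2$. We drop these, but make no expansion in $gBr$.

Set $\mathbf b=g\mathbf B$ and $u=ga-2\boldsymbol\Omega\cdot\mathbf x$. Since $\nabla\cdot[(\boldsymbol\Omega\times\mathbf x)\times\mathbf B]=2\boldsymbol\Omega\cdot\mathbf B$, Eq. (1) becomes

$$
\nabla^2u=\mathbf b\cdot\nabla\Phi,\qquad\nabla^2\Phi=\mathbf b\cdot\nabla u .\tag{6}
$$

Inside the star $u$ is harmonic, and $u$ and $\partial_ru$ are continuous at $r=R$. At large $r$, $u\to-2\boldsymbol\Omega\cdot\mathbf x$.

The pair $u=0$, $\Phi=\Phi_0$ satisfies every condition except those at infinity. It describes a corotating magnetosphere with $\mathbf E\cdot\mathbf B=0$, in which the field $a=2\boldsymbol\Omega\cdot\mathbf x/g$ supplies the Goldreich-Julian charge density [15]. This is the mechanism of the screening.

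The solution is unique for given $Q$. For the difference of two solutions, integration by parts gives $\int(|\nabla\delta u|^2+|\nabla\delta\Phi|^2)\,d^3x=g\,\delta\Phi_0\,\delta Q=0$. Because $\mathbf b(-\mathbf x)=\mathbf b(\mathbf x)$, it follows that $u$ is odd and $\Phi$ is even. Both are thus determined by $w=u+\Phi$, which obeys

$$
\nabla^2w=\mathbf b\cdot\nabla w,\qquad w(\mathbf x)+w(-\mathbf x)=2\Phi_0\quad\text{at }r=R.\tag{7}
$$

We now set $\ell=1$, place $\boldsymbol\mu$ along $z$ and $\boldsymbol\Omega_\perp$ along $x$, and use polar angles $(\vartheta,\varphi)$ about $z$. Field lines are labelled by $\varphi$ and $\nu=\sin^2\vartheta/(2r)$.

At $r\ll1$ the lines with $\nu=O(1)$ form two funnels of width $r^{3/2}$. In them $|\mathbf b|\simeq2/r^3$ and $\nabla^2w=O(r^{-3})$. By Eq. (7), $w$ changes only by $O(r)$ along such a line between the surface and radius $r$.

Equation (7) also admits a surface layer $\delta\,e^{-|\mathbf b|(r-R)}$ at the south cap, where $\mathbf b$ points inward. This would contribute $O(\delta/R^3)$ to $\partial_ru$. The harmonic interior allows only $O(R^{-3/2})$, so $\delta=O(R^{3/2})$ and the layer is negligible.

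Hence $w$ has limits $w_N(\nu,\varphi)$ and $w_S(\nu,\varphi)$ in the two funnels, and for $R\to0$ the boundary condition is

$$
w_N(\nu,\varphi)+w_S(\nu,\varphi+\pi)=2\Phi_0 .\tag{8}
$$

We require these limits to be bounded as $\nu\to\infty$, since Eq. (7) contains no source at the scale of the star.

Appendix A constructs the solutions that we need. To state them, define $\gamma(y)=e^{-y^2/4}/(2\sqrt\pi)$, $\langle f,h\rangle=\int_0^\infty fh\,d\nu$, and

$$
(s_0,s_z,s_x)(\nu)=\int_0^\infty dy\,\gamma(\nu+y)\,\big(1,\;y,\;\sqrt{\nu y}\big),\tag{9}
$$

$$
(T_mf)(\nu)=\int_0^\infty d\nu'\,\gamma(\nu-\nu')\,k_m(\nu\nu')f(\nu'),\qquad k_0=1,\quad k_1(t)=\int_0^1dv\;\mathrm{erf}\sqrt{\tfrac t2(1-v^2)} .\tag{10}
$$

For $m=0,1$ and any continuous $f$ of polynomial growth, there is a solution $w_m[f]$ with $w_N=f\cos m\varphi$ and $w_S=(T_mf)\cos m\varphi$. At large $r$, up to $O(r^{-3})$,

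$$
w_0[f]=\frac{\langle s_0,f\rangle}{r}+\langle s_z,f\rangle\frac z{r^3},\qquad w_1[f]=\frac{\langle s_x,f\rangle}{2}\frac x{r^3}.\tag{11}
$$

There is also a solution $W$ with $W_N=0$, $W_S=s_x\cos\varphi$, and

$$
W=x-\frac{xz}{2r^3}-\frac{\Gamma(1/4)}{12\,\Gamma(3/4)}\frac x{r^3}+\frac{x}{8r^4}+O(r^{-4}).\tag{12}
$$

Finally, $z+\nu$ is a solution, because $\mathbf b\cdot\nabla\nu=0$ and $\nabla^2\nu=b_z$.

The combination with the required behavior at infinity is

$$
w=-2\Omega_\parallel(z+\nu)+w_0[f]-2\Omega_\perp\big(W+w_1[F]\big).\tag{13}
$$

It satisfies Eq. (8) provided that

$$
f+T_0f=4\Omega_\parallel\nu+2\Phi_0,\qquad F-T_1F=s_x.\tag{14}
$$

Since $(\boldsymbol\Omega_\parallel\times\mathbf x)\times\mathbf b=2\Omega_\parallel\nabla\nu$, Eq. (5) shows that the even part of $w_0[f]$ is $g$ times the axisymmetric electrostatic potential. Thus $\Phi_0$ is fixed by $\langle s_0,f\rangle=gQ/4\pi$.

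Equations (14) are solved in Appendices B and C. Taking the odd part of Eq. (13) at $Q=0$ and restoring $\ell$, we obtain our main result,

$$
\mathbf p=(g\mu)^{3/2}\left(P_\parallel\boldsymbol\Omega_\parallel+P_\perp\boldsymbol\Omega_\perp\right),\tag{15}
$$

$$
P_\parallel=4\kappa_3-\frac{\kappa_1^3}{3}-\frac1{4\kappa_1}=-0.1739,\qquad P_\perp=\frac{\Gamma(1/4)}{6\,\Gamma(3/4)}-\sum_{n=0}^\infty\langle s_x,T_1^ns_x\rangle .\tag{16}
$$

The constants are given by the Riemann zeta function:

$$
\kappa_1=\frac{(1-\sqrt2)\,\zeta(\frac12)}{\sqrt\pi}=0.34128,\qquad\kappa_3=\frac{2(1-2\sqrt2)\,\zeta(-\frac12)}{3\sqrt\pi}=0.14297 .\tag{17}
$$

The first term of $P_\perp$ equals $0.4931$, and Appendix C proves that the series lies between $0.099$ and $\pi/16$. Since $\boldsymbol\Omega$ is constant, the rotating part of $\mathbf p$ is controlled by

$$
D\equiv P_\perp-P_\parallel,\qquad0.47<D<0.57 .\tag{18}
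$$

The factor $\ell/(3R)$ in Eq. (3) is therefore replaced by the number $D$, and the stellar radius drops out at fixed $\mu$.

The same solution gives the field on the magnetic axis (Appendix B). For $R\le r\ll\ell$,

$$
ga=\mp\left[(\sqrt2+1)\kappa_1+\frac{\sqrt2-1}{2\kappa_1}\right]\Omega\ell\cos\alpha=\mp1.431\,\Omega\ell\cos\alpha,\tag{19}
$$

with the upper sign at the north pole.

It remains to continue the field to the light cylinder, for which we take $m_a\ll\Omega$. At $r\gg\ell$ back-reaction is weak. The source is that of a rotating point dipole [5], $g^2\mathbf E\cdot\mathbf B=\ell^4\,\hat{\mathbf r}\cdot(\boldsymbol\Omega_\perp+r\dot{\boldsymbol\Omega}_\perp)/r^5$, evaluated at the retarded time $t-r$. For any vector $\mathbf N(t-r)$,

$$
\Box\,\frac{\hat{\mathbf r}\cdot\mathbf N}{r^3}=-\frac{4\,\hat{\mathbf r}\cdot(\mathbf N+r\dot{\mathbf N})}{r^5},\qquad \Box\,\frac{\hat{\mathbf r}\cdot(\mathbf N+r\dot{\mathbf N})}{r^2}=0 .
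$$

The outgoing solution is therefore

$$
ga=\left[\frac{\hat{\mathbf r}\cdot(\mathbf p+r\dot{\mathbf p})}{r^2}-\frac{\ell^4}{4}\,\frac{\hat{\mathbf r}\cdot(\boldsymbol\Omega_\perp+r\dot{\boldsymbol\Omega}_\perp+r^2\ddot{\boldsymbol\Omega}_\perp)}{r^3}\right]_{t-r}.\tag{20}
$$

We fixed the free waves by matching to Eq. (15), which has no correction of relative order $\Omega$. As a check, the $r^{-3}$ term of Eq. (20) equals $-2\Omega_\perp$ times the term $x/(8r^4)$ of Eq. (12), which was derived independently.

The reductions to Eqs. (8) and (20) are asymptotic matchings. Power counting gives relative corrections of order $R/\ell$ and $(\Omega\ell)^2$, and also $(\ell/r)^2$ in Eq. (20). The limiting problem itself has been solved without approximation.

## III. Birefringence in the Screened Axion Field

In geometric optics, an axion background rotates the plane of polarization by $g/2$ times the difference between its values at detection and emission [16]. The field at the Earth is negligible, so $|\Delta\psi|=g|a_e|/2$ at every photon frequency. As in Ref. [7], we omit other propagation effects, including photon-axion conversion. We define

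$$
\lambda\equiv\Omega\ell=\sqrt{g\mu\Omega^2}.\tag{21}
$$

Consider first the emission model of Ref. [7], a uniformly polarized sphere of radius $1/\Omega$. For small $\Delta\psi$, summing the Stokes parameters amounts to averaging $\Delta\psi$ over the visible hemisphere. Equation (20) is linear in $\hat{\mathbf r}$, whose average is half the unit vector toward the observer.

The rotating part of $\boldsymbol\Omega_\perp$ has magnitude $\frac12\Omega\sin2\alpha$ and is normal to the spin axis. On this part $r\partial_t\to-i$ at $r=1/\Omega$, so the two terms of Eq. (20) combine into $\lambda^3[D(1-i)+i\lambda/4]$. For viewing angle $\theta_v$, the observed polarization angle thus oscillates at frequency $\Omega$ with amplitude

$$
\delta\psi=\frac{\lambda^3}{8}\,\sin2\alpha\,\sin\theta_v\,\sqrt{D^2+(D-\lambda/4)^2}.\tag{22}
$$

The leading behavior is $\delta\psi\propto g^{3/2}$.

Consider next emission from the magnetic axis at $r\ll\ell$. Equation (19) gives

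$$
|\Delta\psi_{\rm pole}|=0.715\,\lambda\,|\cos\alpha|.\tag{23}
$$

This rotation is independent of the emission altitude and has opposite signs at the two poles. It scales as $g^{1/2}$, and exceeds Eq. (22) by a factor of order $\lambda^{-2}$.

## IV. Constraints on the Axion-Photon Coupling from the Crab Pulsar

We use the parameters of Ref. [7]: $B_0=8.5\times10^{12}$ G, $R=14$ km, a period of 33 ms, and $\theta_v=57^\circ$. We take $\alpha=60^\circ$, the middle of the range quoted there. Then $\mu\Omega^2=4.66\times10^8$ GeV.

At $g=1.5\times10^{-10}~\mathrm{GeV}^{-1}$ we have $R/\ell=0.034$ and $\lambda^2=0.070$, so both expansion parameters are small. Equations (18) and (22) give

$$
\delta\psi=0.060^\circ\text{–}\,0.073^\circ .\tag{24}
$$

This is about fifteen times smaller than the $1^\circ$ threshold that Ref. [7] infers from the data of Ref. [8]. That criterion therefore does not exclude this coupling.

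Equation (22) reaches $1^\circ$ at $\lambda\simeq0.65$–$0.70$, so the corrected limit is

$$
g\lesssim10^{-9}~\mathrm{GeV}^{-1}\qquad(m_a\ll1.2\times10^{-13}~\mathrm{eV}).\tag{25}
$$

Here $\lambda^2\simeq0.45$, so Eq. (25), unlike Eq. (24), is only an order-of-magnitude statement. Apart from angles, the reach depends on the star only through $\mu\Omega^2$. A magnetar with $B_0=10^{16}$ G and a period of 1 s has $\mu\Omega^2\simeq6\times10^8$ GeV, and would do about as well as the Crab.

The spin-down limit changes too. The wave-zone field $a=\hat{\mathbf r}\cdot\dot{\mathbf p}/(gr)$ carries, at leading order in $\lambda$, the power

$$
L_a=\frac{4\pi|\ddot{\mathbf p}|^2}{3g^2}=\frac\pi3D^2g\mu^3\Omega^6\sin^22\alpha=\frac{D^2\lambda^2\cos^2\alpha}{2}\,L_{\rm em},\tag{26}
$$

where $L_{\rm em}=\frac{8\pi}3\mu^2\Omega^4\sin^2\alpha$ is the magnetic dipole luminosity. Replacing $D$ by $\ell/(3R)$ recovers the power found in Ref. [6]. At $g=5\times10^{-11}~\mathrm{GeV}^{-1}$, where that power saturates the observed spin-down, Eq. (26) gives $L_a<0.004\,L_{\rm em}$. Energy conservation thus does not exclude this coupling either.

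For polar emission from the Crab, Eq. (23) becomes

$$
|\Delta\psi_{\rm pole}|\simeq1^\circ\left(\frac{g}{5\times10^{-12}~\mathrm{GeV}^{-1}}\right)^{1/2},\tag{27}
$$

with $R/\ell\simeq0.2$ at the reference value. A degree-level rotation occurs at a coupling thirty times below that quoted in Ref. [7], and about two hundred times below Eq. (25).

Equation (27) is a prediction and not a limit. Converting it into one requires an independent determination of the intrinsic polarization angle. It also requires a treatment of plasma and QED birefringence in the inner magnetosphere.

## V. Conclusions and Discussions

We have determined the axion field of an oblique vacuum rotator when $gB_0R\gg1$. The axion screens the parallel electric field out to $\ell=\sqrt{g\mu}$, and its dipole moment is given by Eqs. (15)–(18). The polar rotation, the luminosity and the light-cylinder rotation scale as $g^{1/2}$, $g$ and $g^{3/2}$, respectively, whereas first-order theory gives $g^2$ for all three.

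As a result, the reported birefringence and spin-down limits from the Crab do not hold within the model used to derive them. Equation (26) also supplies the flux needed for laboratory searches based on that model in the regime of Eq. (4).

Our results share the vacuum assumption of the earlier work. Because they are independent of $R$, they are unchanged by a corotating conducting sphere of plasma much smaller than $\ell$, at fixed total charge. Plasma extending beyond $\ell$, as expected around an active pulsar, requires a separate calculation. Whether the polar rotation survives there is the main open question for polarimetric searches.

## Data Availability Statement

No data were generated. All results are analytic.

## Appendix A: Exact solutions in a dipole field

With $\ell=1$ we have $\mathbf b=-\nabla\chi$, where $\chi=z/r^3$ is harmonic. The substitution $w=e^{-\chi/2}\tilde w$ turns Eq. (7) into $\nabla^2\tilde w=\frac14|\mathbf b|^2\tilde w$, with $|\mathbf b|^2=(1+3\cos^2\vartheta)/r^6$.

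We apply the Kelvin inversion $\mathbf X=\mathbf x/r^2$, with $\rho=|\mathbf X|=1/r$ and $\tilde w=\rho\,U(\mathbf X)$. Since $\nabla^2\tilde w=\rho^5\nabla_X^2U$, we find

$$
HU=0,\qquad H=-\nabla_X^2+\tfrac14(X_1^2+X_2^2)+X_3^2,\qquad w=\rho\,e^{-\rho X_3/2}\,U .\tag{A1}
$$

This is a harmonic oscillator with level spacings $(1,1,2)$.

Let $\xi=\rho+X_3$ and $\eta=\rho-X_3$, so that $\nu=\xi\eta/(\xi+\eta)$. The north funnel is the limit $\xi\to\infty$, $\eta\to\nu$, and the south funnel is $\eta\to\infty$, $\xi\to\nu$. We write $\mathbf n=(\cos\varphi,\sin\varphi,0)$, and likewise $\mathbf n'$. Define

$$
w_m[f]=\frac{\rho}{4\pi^{3/2}}\int_0^\infty\! d\nu'\int_0^{2\pi}\! d\varphi'\int_0^\infty\! dy\;f(\nu')\cos m\varphi'\;e^{S},\tag{A2}
$$

$$
S=-\tfrac14\xi^2-\tfrac14(y+\nu')^2+yX_3+\sqrt{y\nu'}\;\mathbf X\cdot\mathbf n' .
$$

To verify Eq. (A1), write $e^{\rho X_3/2+S}=U_0Y$, where $U_0=e^{-(X_1^2+X_2^2)/4-X_3^2/2}$ and $Y=e^{S+\xi^2/4}$. Then

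$$
H(U_0Y)=U_0\big[2-y\nu'-y^2+2yX_3+\sqrt{y\nu'}\,\mathbf X\cdot\mathbf n'\big]Y=2U_0\,\partial_y(yY),
$$

which integrates to zero over $y$. Expanding $e^S$ to first order in $\mathbf X$ gives Eq. (11).

For the north limit, we rearrange the exponent as

$$
S=-\tfrac14(\xi-\eta-y)^2+\tfrac14(\eta^2-\nu'^2)-\tfrac12\big|\sqrt{y\nu'}\,\mathbf n'-\sqrt{\xi\eta}\,\mathbf n\big|^2 .
$$

As $\xi\to\infty$, the first term sets $y/\xi\to1$ and contributes a factor $2\sqrt\pi$. The last term contributes $(4\pi/\xi)\,\delta(\nu'-\eta)\,\delta(\varphi'-\varphi)$. With $\rho\simeq\xi/2$ we obtain $w_N=f\cos m\varphi$.

For the south limit, put $y=\tau/\eta$. Then $\rho\,dy\to d\tau/2$ and

$$
S\to-\tfrac14(\nu^2+\nu'^2)-\tfrac12\tau+\sqrt{\tau\nu\nu'}\cos(\varphi-\varphi').
$$

The $\varphi'$ integral gives $w_S=(T_mf)\cos m\varphi$, with

$$
k_m(t)=\tfrac12e^{-t/2}\int_0^\infty d\tau\,e^{-\tau/2}I_m(\sqrt{\tau t}).
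$$

Integrating the Bessel series term by term gives $k_0=1$ and

$$
k_1(t)=e^{-t/2}\sum_{j\ge0}\frac{\Gamma(j+\frac32)\,(t/2)^{j+1/2}}{j!\,(j+1)!}=\sqrt{\frac2\pi}\int_0^{\sqrt t}dZ\,e^{-Z^2/2}\sqrt{1-Z^2/t}.\tag{A3}
$$

The last step uses $\Gamma(j+\frac32)/(j+1)!=\pi^{-1/2}\int_0^1c^{j+1/2}(1-c)^{-1/2}dc$, with $c=1-Z^2/t$. Writing the square root as the length of the interval $0<v<\sqrt{1-Z^2/t}$ gives Eq. (10).

To construct $W$ we use Mehler's heat kernel [17]. For the operator $-\partial_X^2+\omega^2X^2/4$ it is

$$
\left(\frac{\omega}{4\pi\sinh\omega t}\right)^{1/2}\exp\left[-\frac{\omega\big[(X^2+X'^2)\cosh\omega t-2XX'\big]}{4\sinh\omega t}\right].
$$

Let $\mathcal K$ be the product of three such kernels with $\omega=1,1,2$. Then $U=4\pi\int_0^\infty dt\,\partial_{X_1'}\mathcal K|_{\mathbf X'=0}$ solves $HU=0$ for $\mathbf X\ne0$. The substitution $c=\coth t$ gives

$$
W=\frac{\rho X_1}{4\sqrt\pi}\int_1^\infty dc\,\sqrt{c-1/c}\;\exp\left[-\frac{(\rho c+X_3)^2}{4c}\right].\tag{A4}
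$$

This vanishes in the north funnel. In the south funnel, setting $c=1+y/\rho$ gives $W_S=s_x\cos\varphi$.

At small $\rho$ the integral in Eq. (A4) equals

$$
e^{-\rho X_3/2}\left[\frac{4\sqrt\pi}{\rho^3}+J+\frac{\sqrt\pi}{2}\left(\rho-\frac{X_3^2}{\rho}\right)+O(\rho^2)\right].
$$

Here $J$ is the finite part of $\int_1^\infty\sqrt{c-1/c}\,dc$, which is the beta function

$$
J=\tfrac12B(-\tfrac34,\tfrac32)=-\frac{\sqrt\pi\,\Gamma(1/4)}{3\,\Gamma(3/4)} .
$$

Expanding the exponential yields Eq. (12).

## Appendix B: The parallel component

We solve the first of Eqs. (14) by Wiener-Hopf factorization. The Gaussian kernel, and the zeta values it produces, are familiar from random walks [18].

Write the equation as $f+T_0f=A\nu+C$, with $A=4\Omega_\parallel$ and $C=2\Phi_0$. Define

$$
\hat f(\sigma)=\int_0^\infty fe^{\sigma\nu}d\nu,\qquad N(\sigma)=\int_{-\infty}^0(T_0f)\,e^{\sigma\nu}d\nu=q-p_z\sigma+O(\sigma^2),
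$$

where $q=\langle s_0,f\rangle$ and $p_z=\langle s_z,f\rangle$. The function $N$ is entire. For $\mathrm{Re}\,\sigma<0$,

$$
(1+e^{\sigma^2})\hat f=\frac A{\sigma^2}-\frac C\sigma+N .\tag{B1}
$$

Near the imaginary axis, $1+e^{\sigma^2}=2K(\sigma)K(-\sigma)$ with

$$
\ln K=\sum_{j\ge1}\frac{(-1)^{j+1}}{2j}\left[e^{j\sigma^2}\mathrm{erfc}(\sigma\sqrt j)-1\right]=-\kappa_1\sigma+\frac{\sigma^2}4-\kappa_3\sigma^3+\dots\tag{B2}
$$

The sums are taken in the Abel sense, $\sum(-1)^{j+1}j^{-s}=(1-2^{1-s})\zeta(s)$. This is legitimate because $1+\epsilon e^{\sigma^2}$ has no zeros in a fixed strip about the imaginary axis for $0\le\epsilon\le1$, so its factors are continuous as $\epsilon\to1$.

The factor $K$ is analytic and nonzero for $\mathrm{Re}\,\sigma\ge0$, and $K(\infty)=2^{-1/2}$. Its expansion is

$$
K=1-\kappa_1\sigma+K_2\sigma^2-K_3\sigma^3+\dots,\qquad K_2=\tfrac14+\tfrac12\kappa_1^2,\quad K_3=\kappa_3+\tfrac14\kappa_1+\tfrac16\kappa_1^3 .
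$$

Divide Eq. (B1) by $K(\sigma)$. The left side is analytic in the left half-plane. The right side is analytic in the closed right half-plane apart from a double pole at zero. Both vanish at infinity, so by Liouville's theorem

$$
2K(-\sigma)\hat f=\frac{A/\sigma^2-C/\sigma+N}{K(\sigma)}=\frac A{\sigma^2}-\frac{C'}\sigma\tag{B3}
$$

for some constant $C'$. Comparing the orders $\sigma^{-1}$, $\sigma^0$ and $\sigma^1$, and then taking $\sigma\to-\infty$, we get

$$
C=C'+\kappa_1A,\qquad q=K_2A+\kappa_1C',\qquad p_z=K_3A+K_2C',\qquad f(0)=\frac{C'}{\sqrt2}.\tag{B4}
$$

For $q=0$ we have $C'=-K_2A/\kappa_1$. Then $p_z=4\Omega_\parallel(K_3-K_2^2/\kappa_1)$, which gives $P_\parallel$ in Eq. (16). A nonzero charge adds $(K_2/\kappa_1)\,\ell gQ/4\pi$ to $p_z$.

On the magnetic axis the $m=1$ terms vanish. In the north funnel we therefore have $ga=f(0)-C/2$, which is Eq. (19).

## Appendix C: The perpendicular component

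Let $V=1-T_11$. Since $\gamma(\nu-y)=\gamma(\nu+y)e^{\nu y}$,

$$
V(\nu)=\int_0^\infty dy\,\gamma(\nu+y)\,h(\nu y),\qquad h(t)=1+e^t[1-k_1(t)].\tag{C1}
$$

We first show that $h(t)\ge2\sqrt t$. Put $s=\sqrt t$ and $\beta=\pi/(4\sqrt2)$. Jensen's inequality in Eq. (10) gives

$$
h\ge1+e^{s^2}\mathrm{erfc}(\beta s)=1+\frac{2}{\sqrt\pi}\int_0^\infty dy\,e^{(1-\beta^2)s^2-2\beta sy-y^2}.
$$

The right side is convex in $s$. At $s=5/4$ its value is $2.556$ and its slope is $2.044$, so its tangent there exceeds $2s$ for all $s\ge\frac12$. For $s\le\frac12$ the claim follows from $h\ge1$.

Comparing Eqs. (9) and (C1) now gives $0\le s_x\le V/2$. The kernel of $T_1$ is positive, so

$$
F=\sum_{n\ge0}T_1^ns_x\le\frac12\sum_{n\ge0}T_1^n(1-T_1)1\le\frac12 .\tag{C2}
$$

The series therefore converges and solves the second of Eqs. (14).

The function $T_0^n1$ is the probability that a symmetric Gaussian random walk stays positive for $n$ steps, which tends to zero. Hence $T_1^n1\le T_0^n1\to0$, and neither of Eqs. (14) has a nonzero bounded homogeneous solution.

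Let $I=\langle s_x,F\rangle$ denote the series in Eq. (16). We have

$$
\langle s_x,1\rangle=B(\tfrac32,\tfrac32)\int_0^\infty y^2\gamma(y)\,dy=\frac\pi8,
$$

so Eq. (C2) gives $I\le\pi/16$.

For the lower bound, the symmetry of the kernel gives, for any square-integrable $G$,

$$
\langle G,(1-T_1)G\rangle=\langle V,G^2\rangle+\frac12\iint T_1(\nu,\nu')\,[G(\nu)-G(\nu')]^2\,d\nu\,d\nu' .
$$

Applying this to the partial sums of $F$ yields $I\ge\langle V,F^2\rangle$. Also $\langle V,F\rangle=\sum_n\langle T_1^nV,s_x\rangle=\langle1,s_x\rangle$. The Cauchy-Schwarz inequality then gives $I\ge(\pi/8)^2/\langle V,1\rangle$.

It remains to bound $\langle V,1\rangle$. Let $Z_1$ and $Z_2$ be standard normal variables and let $v$ be uniform on $[0,1]$, all independent. By Eq. (10), $V(\nu)$ is the probability that $\nu(\nu-\sqrt2Z_2)<Z_1^2/(1-v^2)$. Its integral over $\nu>0$ is the mean positive root of the corresponding quadratic. With $v=\sin\theta$,

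$$
\langle V,1\rangle=\int_0^{\pi/2}d\theta\;\mathbb E\sqrt{Z_1^2+\tfrac12Z_2^2\cos^2\theta}\;\le\left(\frac\pi2\right)^{3/2}\sqrt{\frac58}<1.557 .
$$

Here we used the mean $\sqrt{\pi/2}$ of the radius of $(Z_1,Z_2)$, and Jensen's inequality for the two angular averages. We conclude that

$$
0.099<I\le\frac\pi{16},\qquad0.296<P_\perp<0.395,
$$

which establishes Eq. (18).

## References

[1] R. D. Peccei and H. R. Quinn, Phys. Rev. Lett. **38**, 1440 (1977); S. Weinberg, ibid. **40**, 223 (1978); F. Wilczek, ibid. **40**, 279 (1978).

[2] A. Arvanitaki et al., Phys. Rev. D **81**, 123530 (2010).

[3] J. Sisk-Reynés et al., Mon. Not. R. Astron. Soc. **510**, 1264, arXiv:2109.03261.

[4] A. J. Deutsch, Ann. Astrophys. **18**, 1 (1955).

[5] B. Garbrecht and J. I. McDonald, JCAP **07** (2018) 044, arXiv:1804.04224.

[6] M. Khelashvili, M. Lisanti, A. Prabhu and B. R. Safdi, Phys. Rev. D **111**, 083027 (2025). Values are quoted from arXiv:2402.17820v1.

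[7] F. Chadha-Day and T. K. Poddar, "Searching for axions with time resolved pulsar polarimetry," arXiv:2603.10189.

[8] A. Słowikowska, G. Kanbach, M. Kramer and A. Stefanescu, Mon. Not. R. Astron. Soc. **397**, 103 (2009).

[9] S. Villalba-Chávez, A. E. Shabad and C. Müller, arXiv:1807.04632.

[10] A. B. Balakin and D. E. Groshev, arXiv:1909.04155.

[11] C. Thompson and O. Blaes, Phys. Rev. D **57**, 3219 (1998).

[12] P. Glorioso and D. T. Son, arXiv:1811.04879.

[13] A. Caputo, S. J. Witte, A. A. Philippov and T. Jacobson, arXiv:2311.14795.

[14] S. J. Witte et al., arXiv:2512.11023 and arXiv:2609.08840.

[15] P. Goldreich and W. H. Julian, Astrophys. J. **157**, 869 (1969).

[16] D. Harari and P. Sikivie, Phys. Lett. B **289**, 67 (1992).

[17] F. G. Mehler, J. Reine Angew. Math. **66**, 161 (1866).

[18] J. T. Chang and Y. Peres, Ann. Probab. **25**, 787 (1997).
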